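# Short proofs of the Morier-Genoud–Ovsienko theorems on twisted group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morier-Genoud and Ovsienko proved that a $(\mathbb Z_2)^n$-graded quasialgebra has a generating function if and only if its associator is symmetric. Their proof uses the computation of $H^2((\mathbb Z_2)^n;\mathbb Z_2)$. We give a constructive proof of a few lines that quotes no result. For twisted group algebras, a three-line computation shows that the diagonal of the twisting function is a generating function. We also prove the other three theorems of their paper, including the simplicity criterion for the algebras $\mathbb O_n$ and $\mathbb M_n$.

## 1. Statements

Let $V=\mathbb F_2^n$, with standard basis $e_1,\dots,e_n$. Write $\mathbf 1=(1,\dots,1)$, and let $|x|$ be the number of nonzero coordinates of $x$.

Let $f:V^2\to\mathbb F_2$ satisfy $f(0,x)=f(x,0)=0$. The *twisted group algebra* $K_f[V]$ over $K=\mathbb R$ or $\mathbb C$ has basis $(u_x)_{x\in V}$, unit $u_0$, and product
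$$u_xu_y=(-1)^{f(x,y)}u_{x+y}.$$
One has $u_xu_y=(-1)^{\beta(x,y)}u_yu_x$ and $u_x(u_yu_z)=(-1)^{\phi(x,y,z)}(u_xu_y)u_z$, where
$$
\begin{aligned}
\beta(x,y)&=f(x,y)+f(y,x),\\
\phi(x,y,z)&=f(y,z)+f(x+y,z)+f(x,y+z)+f(x,y).
\end{aligned}\tag{1}
$$
Substitution gives
$$\beta(x,y)=\beta(y,x),\qquad \beta(x,x)=0,\tag{2}$$
and the hexagon identity
$$\phi(x,y,z)+\phi(y,x,z)+\phi(y,z,x)=\beta(x,y+z)+\beta(x,y)+\beta(x,z).\tag{3}$$

The main theorem of [MO] is stated for *graded quasialgebras*, where $\beta$ and $\phi$ are given but $f$ need not be. Their structure functions satisfy (2) and (3) [MO, §§2.2–2.3], and we assume nothing else about them.

A *generating function* is a map $\alpha:V\to\mathbb F_2$ such that
$$\beta(x,y)=\alpha(x+y)+\alpha(x)+\alpha(y),\tag{G1}$$
$$\phi(x,y,z)=\alpha(x+y+z)+\alpha(x+y)+\alpha(x+z)+\alpha(y+z)+\alpha(x)+\alpha(y)+\alpha(z).\tag{G2}$$

**Main Theorem** ([MO, Theorem 2]). *Let $\beta:V^2\to\mathbb F_2$ and $\phi:V^3\to\mathbb F_2$ satisfy (2) and (3). A generating function exists if and only if $\phi$ is symmetric in its three arguments.*

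**Addendum.** *If $(\beta,\phi)$ comes from a twisting function $f$ and $\phi$ is symmetric, then $\alpha(x)=f(x,x)$ is a generating function.*

Theorems A, B and C below are the other three theorems of [MO].

**Theorem A** ([MO, Theorem 1]). *Two complex twisted group algebras with the same generating function are isomorphic as graded algebras.*

For $\varepsilon\in\{0,1\}$ and $S\subseteq\{1,\dots,n\}$, put
$$
f_{\varepsilon,S}(x,y)=\sum_{i<j<k}(x_ix_jy_k+x_iy_jx_k+y_ix_jx_k)+\varepsilon\sum_{i\le j}x_iy_j+\sum_{i\in S}x_iy_i.\tag{4}
$$
The complex algebras $\mathbb O_n$ and $\mathbb M_n$ have twisting functions $f_{1,\emptyset}$ and $f_{0,\emptyset}$. The real algebras $\mathbb O_{p,q}$ and $\mathbb M_{p,q}$ have twisting functions $f_{1,S}$ and $f_{0,S}$, where $|S|=p$ and $n=p+q$. As in [MO, §4.2], these series start at $n=3$.

**Theorem B** ([MO, Theorem 3]). *Let $n=p+q\ge3$.*

1. *$\mathbb O_n$ is simple if and only if $n\not\equiv0\pmod 4$, and $\mathbb M_n$ is simple if and only if $n\not\equiv2\pmod 4$. For $m\ge1$,*
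$$\mathbb O_{4m}\cong\mathbb O_{4m-1}\oplus\mathbb O_{4m-1},\qquad \mathbb M_{4m+2}\cong\mathbb M_{4m+1}\oplus\mathbb M_{4m+1}.$$
2. *$\mathbb O_{p,q}$ is simple if and only if $n\not\equiv0\pmod4$ or $p,q$ are both odd.*
3. *$\mathbb M_{p,q}$ is simple if and only if $n\not\equiv2\pmod4$ or $p,q$ are both odd.*

For $4\nmid n$, let $i$ range over $1,\dots,n$ and put
$$
H_n=\begin{cases}
\{e_i,\ \mathbf 1+e_i\}&n\equiv1\pmod4,\\
\{e_i,\ e_1+e_i\}&n\equiv2\pmod4,\\
\{0,\ \mathbf 1,\ e_i,\ \mathbf 1+e_i\}&n\equiv3\pmod4.
\end{cases}
$$
These sets have $2n$, $2n$ and $2n+2$ elements respectively. In each case this is the Hurwitz–Radon number $\rho(2^n)$.

**Theorem C** ([MO, Theorem 4]). *Let $4\nmid n$, $f=f_{1,\emptyset}$ and $c_x=\sum_{y\in H_n}(-1)^{f(x+y,y)}a_{x+y}b_y$. Then*
$$\Big(\sum_{x\in V}a_x^2\Big)\Big(\sum_{y\in H_n}b_y^2\Big)=\sum_{x\in V}c_x^2.$$

## 2. Previous proofs and what is new

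All the statements above are known. The contribution is in the proofs, which use no lemma of [MO] and no other cited result.

**The Main Theorem.** The proof in [MO, §6.1] first shows that $\beta$ is a 2-cocycle. It then quotes the cohomology ring $H^*(V;\mathbb F_2)$ to obtain a basis of $H^2$, expands $\beta$ in that basis, and eliminates two families of coefficients. This is the only proof of the full statement that I know. The later papers [KM], [K] and [P] cite it.

We instead twist the group algebra *by $\beta$ itself*. Symmetry of $\phi$ makes this commutative algebra associative, and $\alpha(x)$ is the sign of a product of generators. No classification of cocycles is needed, and $\alpha$ is explicit. The last step is a concrete form of the classical fact that extensions of vector spaces split.

**The Addendum.** It is stated in [KM, §2.4] with a reference to [MO], whose existence proof does not identify $\alpha$ with $f(x,x)$. In loop theory, the corresponding relations between squares, commutators and associators are known for code loops. These are characterized among Moufang loops in [CG] and [H], and among conjugacy closed loops in [DV]. Those results start from a loop, so they presuppose $f$.

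Our proof needs neither a Moufang identity nor trilinearity of $\phi$. It is a sign version of the classical argument that $(ab)^{-1}=b^{-1}a^{-1}$ in a loop with the inverse property [B].

**Theorem A.** The proof in [MO] uses $H^2$ again, together with two separate isomorphism lemmas. A real version is proved in [KM, Proposition 2.6] by reordering nonassociative monomials. We need only commuting, associating monomials.

**Theorem B.** The proof in [MO, §7] uses five lemmas. It finds anticommuting elements by a case analysis on weights modulo 4, separately for the two series. We show by standard averaging that the algebra is simple exactly when its centre is a field. One computation of the centre then covers both series, both fields and all signatures. Its first step, finding the radical of $\phi$, also appears for a different purpose in [P, §3].

**Theorem C.** Here I claim no new idea. The proof is Yuzvinsky's cancellation argument, as used in [MO] and [LMO, §3.2], and is included for completeness. The case $4\mid n$, which [MO] excludes, is treated with other algebras in [HHZ].

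## 3. Proof of the Main Theorem

The right side of (G2) is symmetric, so symmetry of $\phi$ is necessary.

Conversely, let $\phi$ be symmetric. Then (3) reads
$$\phi(x,y,z)=\beta(x,y+z)+\beta(x,y)+\beta(x,z).\tag{5}$$
In particular, $\beta(x,0)=\phi(x,0,0)=\phi(0,x,0)=\beta(0,0)=0$.

Let $B$ be the real algebra with basis $(w_x)_{x\in V}$ and product
$$w_xw_y=(-1)^{\beta(x,y)}w_{x+y}.$$
It has unit $w_0$. By (2), it is commutative and $w_x^2=1$. By (5),
$$w_x(w_yw_z)=(-1)^{\phi(x,y,z)+\beta(x,y)+\beta(x,z)+\beta(y,z)}\,w_{x+y+z}.$$
The right side is symmetric in $x,y,z$. Hence $w_x(w_yw_z)=w_z(w_xw_y)=(w_xw_y)w_z$, and $B$ is associative.

The $w_{e_i}$ commute and square to $1$, so the monomials $m_x=\prod_{i:\,x_i=1}w_{e_i}$ satisfy $m_xm_y=m_{x+y}$. Define $\alpha$ by
$$m_x=(-1)^{\alpha(x)}w_x.$$
Then $m_xm_y=m_{x+y}$ is exactly (G1), and substituting (G1) into (5) gives (G2). ∎

Multiplying out $m_x$ from left to right gives the formula
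$$\alpha(x)=\sum_{i=1}^n\beta(x_1e_1+\dots+x_{i-1}e_{i-1},\ x_ie_i).$$

## 4. Proof of the Addendum

This argument uses only (5), so for twisted group algebras it is a second proof of the Main Theorem.

Put $\alpha(x)=f(x,x)$. By (5), $\phi(x,y,y)=0$ for all $x,y$. By symmetry, $\phi(x,x,y)=0$ as well. Written out with (1), these equations say
$$f(x,y)+f(x+y,y)=\alpha(y),\qquad f(x,y)+f(x,x+y)=\alpha(x).\tag{6}$$
Thus adding one argument of $f$ to the other changes $f$ by $\alpha$ of the unchanged argument. Three such additions exchange the arguments:
$$(x,y)\to(x,x+y)\to(y,x+y)\to(y,x).$$
Accordingly,
$$
\begin{aligned}
f(x,y)+f(x,x+y)&=\alpha(x),\\
f(x,x+y)+f(y,x+y)&=\alpha(x+y),\\
f(y,x+y)+f(y,x)&=\alpha(y).
\end{aligned}
$$
The sum of these three lines is (G1), and (5) then gives (G2). ∎

## 5. Proof of Theorem A

Let $f$ and $f'$ have the same generating function, hence the same $\beta$ and $\phi$. The formulas (1) are additive in $f$, so $\mathbb C_{f+f'}[V]$ is commutative and associative. Call its basis $(w_x)$.

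Choose $v_i\in\{w_{e_i},\sqrt{-1}\,w_{e_i}\}$ with $v_i^2=1$. As before, the monomials $m_x=\prod_{i:\,x_i=1}v_i$ satisfy $m_xm_y=m_{x+y}$. Write $w_x=\chi(x)m_x$ with $\chi(x)\in\mathbb C^\times$. Computing $w_xw_y$ gives
$$\chi(x)\chi(y)(-1)^{f'(x,y)}=(-1)^{f(x,y)}\chi(x+y).$$
This says that $u_x\mapsto\chi(x)u'_x$ is a graded isomorphism $\mathbb C_f[V]\to\mathbb C_{f'}[V]$. ∎

## 6. Proof of Theorem B

Let $A=K_f[V]$ be any twisted group algebra with symmetric $\phi$. Put $\alpha(x)=f(x,x)$ and
$$R=\{r\in V:\beta(r,y)=0\text{ for all }y\},\qquad Z=\operatorname{span}\{u_r:r\in R\}.$$
By (5) and symmetry, $\phi$ vanishes whenever one argument lies in $R$. So the elements of $Z$ commute and associate with all elements of $A$. For $r,s\in R$, (5) gives $\beta(y,r+s)=\phi(y,r,s)=0$. Hence $Z$ is a commutative associative subalgebra, the centre of $A$.

**Lemma.** *$A$ is simple if and only if $Z$ is a field.*

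*Proof.* Suppose $Z$ is not a field. Being finite-dimensional, it contains nonzero $a,b$ with $ab=0$. Then $aA$ is a nonzero two-sided ideal, and it is proper because $b$ annihilates it.

Suppose $Z$ is a field, and let $I\neq0$ be a two-sided ideal. The operators
$$T_y(a)=(-1)^{\alpha(y)}(u_ya)u_y$$
preserve $I$. By (6), $(u_xu_y)u_y=(-1)^{\alpha(y)}u_x$, so $T_y(u_x)=(-1)^{\beta(x,y)}u_x$. Therefore
$$P=\prod_{y\in V}\frac{1+T_y}{2}$$
preserves $I$, fixes $u_x$ for $x\in R$, and kills every other $u_x$.

Multiplying a nonzero element of $I$ by a suitable $u_x$, we obtain $a\in I$ with nonzero $u_0$-coefficient. Then $P(a)$ is a nonzero element of $I\cap Z$. It is invertible in $Z$, so $1\in I$. ∎

Now let $f=f_{\varepsilon,S}$. It is linear in its second argument, so (1) gives
$$\phi(x,y,z)=f(x+y,z)+f(x,z)+f(y,z)=\sum_{i,j,k\text{ distinct}}x_iy_jz_k.\tag{7}$$
This is symmetric, so the Lemma applies. It remains to find $Z$.

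Let $r\in R$. For $i\ne j$ we have
$$0=\phi(r,e_i,e_j)=|r|+r_i+r_j\quad\text{in }\mathbb F_2.$$
Since $n\ge3$, comparing the pairs $(i,j)$ and $(i,k)$ shows that all coordinates of $r$ are equal. The same equation then shows that $|r|$ is even. So either $r=0$, or $r=\mathbf 1$ and $n$ is even.

Let $n$ be even. By (7), the bilinear form $\phi(\mathbf 1,\cdot,\cdot)$ vanishes on all pairs of basis vectors, hence identically. So $\beta(\mathbf 1,\cdot)$ is linear, by (5). By (4),
$$\beta(\mathbf 1,e_k)=\binom{n-1}{2}+\varepsilon(n+1)\equiv\frac n2+1+\varepsilon\pmod 2.$$
Consequently, for every $n\ge3$,
$$R=\begin{cases}\{0,\mathbf 1\}&\text{if }n\equiv2+2\varepsilon\pmod4,\\ \{0\}&\text{otherwise.}\end{cases}$$

If $R=\{0\}$, then $Z=K$ and $A$ is simple. If $R=\{0,\mathbf 1\}$, then
$$f(\mathbf 1,\mathbf 1)=n\binom{n-1}{2}+\varepsilon\,\frac{n(n+1)}2+|S|\equiv|S|\pmod2,$$
so
$$Z\cong K[t]/\big(t^2-(-1)^{|S|}\big).$$
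This is a field exactly when $K=\mathbb R$ and $|S|=p$ is odd. Since $n$ is even, $p$ and $q$ have the same parity. This proves all the simplicity assertions.

For the decompositions, keep $R=\{0,\mathbf 1\}$ and let $A'$ be the subalgebra spanned by the $u_x$ with $x_n=0$. Its twisting function is (4) in $n-1$ variables. Multiplication $A'\otimes Z\to A$ is a homomorphism because $Z$ is central. It sends the basis $\{u_x\otimes1,\ u_x\otimes u_{\mathbf 1}\}$ bijectively to the basis of $A$, up to signs, so it is an isomorphism. Over $\mathbb C$ we have $Z\cong\mathbb C\oplus\mathbb C$, and hence $A\cong A'\oplus A'$. ∎

## 7. Proof of Theorem C

Let $f=f_{1,\emptyset}$. Formula (7), and hence (6), holds for every $n\geq1$. If $|d|=w$, then
$$\alpha(d)=f(d,d)\equiv3\binom w3+\binom{w+1}2=\frac{w\big((w-1)^2+2\big)}2\pmod 2.$$
This is odd for odd $w$, and has the parity of $w/2$ for even $w$. So $\alpha(d)=1$ exactly when $4\nmid|d|$.

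For distinct $y,t\in H_n$, the weight $|y+t|$ lies in
$$\{2,\,n-2,\,n\},\qquad\{1,2,3\},\qquad\{1,\,2,\,n-2,\,n-1,\,n\}$$
for $n\equiv1,2,3\pmod4$ respectively. Hence $\alpha(y+t)=1$.

It suffices to prove the identity for real values of the variables. Give $\mathbb R_f[V]$ the inner product for which $(u_x)$ is orthonormal, and put $a=\sum_x a_xu_x$. Then
$$\sum_xc_xu_x=\sum_{y\in H_n}b_y\,(au_y).$$
Each $au_y$ has the same length as $a$, so we need only show that these vectors are pairwise orthogonal.

For distinct $y,t\in H_n$ and $d=y+t$,
$$\langle au_y,au_t\rangle=\sum_{x\in V}(-1)^{f(x,y)+f(x+d,t)}a_xa_{x+d}.$$
By linearity of $f$ in its second argument and by (6), the exponents of the terms indexed by $x$ and $x+d$ differ by
$$f(x,d)+f(x+d,d)=\alpha(d)=1.$$
The terms therefore cancel in pairs. ∎
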